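\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{convention}{Convention}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Hd}{\dot{\mathcal H}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ms}{\mathfrak m}
\newcommand{\as}{\psi_{\rm as}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[Modified scattering at the optimal weight]{Modified scattering at the optimal weight for a massive Dirac--wave system in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

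\begin{document}

\begin{abstract}
We study the three-dimensional Dirac--Klein--Gordon system with a massive spinor and a massless scalar field. For every $s>\frac12$ we prove global existence and modified scattering for data with $s$ spatial weights and, on the spinor, $s$ derivatives. Both fields may be large: only the $L^2$ distance from the spinor to the Majorana class has to be small. The previous result, due to Borges, treats small data with three weights and nine derivatives.

The range of weights is optimal. For $s<\frac12$ there are arbitrarily small solitary waves, and for $s=\frac12$ the asymptotic formula fails. The proof combines a Schur test on the Kirchhoff kernel with a foliation that joins $\{t=0\}$ to the hyperboloids.
\end{abstract}
\maketitle

\section{Introduction}

The Dirac--Klein--Gordon system couples a spinor $\psi:\R^{1+3}\to\mathbb C^4$ to a real scalar field $\phi$ through the Yukawa interaction. When the spinor has unit mass and the scalar is massless, it reads
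\begin{equation}\tag{DKG}\label{dkg}
(-i\gamma^\mu\partial_\mu+1)\psi=\phi\psi,\qquad \square\phi=\langle\psi,\gamma^0\psi\rangle,
\end{equation}
where $\square=\partial_t^2-\Delta$. We prescribe $(\psi,\phi,\partial_t\phi)|_{t=0}=(\psi_0,\phi_0,\phi_1)$ and consider $t\ge0$.

Borges \cite{Bo} recently showed that small, regular and localized data give global solutions, whose spinor acquires a logarithmic phase. We take up three questions raised by his result:
\begin{enumerate}
\item[(i)] which data, possibly rough or large, give global solutions;
\item[(ii)] whether the same asymptotics hold for these data;
\item[(iii)] how much spatial decay is necessary.
\end{enumerate}
They are the subjects of Theorems \ref{thm:gwp}, \ref{thm:scat} and \ref{thm:sharp}.

\subsection{Previous works}

\emph{Other masses.} Local well-posedness at almost critical regularity holds for all masses \cite{DFS}. When both fields are massive, small-data scattering in the nonresonant case is due to Bejenaru and Herr \cite{BH}. Large Majorana-type solutions go back to Chadam and Glassey \cite{ChG}, and Candy and Herr \cite{CH} obtained an open set of large data around them. Cai, Dong, Li and Zhao \cite{CDLZ} allow a large massive scalar coupled to a small massless spinor. In these global results the solutions scatter linearly.

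\smallskip\noindent
\emph{The system \eqref{dkg}.} Small-data global existence was asked about in \cite{DLY} and proved in \cite[Theorem 1.1]{Bo}, under the assumption that
\begin{equation}\label{eq:borges}
\begin{split}
&\sum_{3j+k\le9}\Big(\||x|^j\partial^{\le j+k}\psi_0\|_{L^2}+\||x|^j\partial^{j+k}(\phi_0,\phi_1)\|_{\dot H^{1/2}\times\dot H^{-1/2}}\Big)\\
&\hspace{12em}+\|(\phi_0,\phi_1)\|_{\dot H^{1/2-\nu_0}\times\dot H^{-1/2-\nu_0}}
\end{split}
\end{equation}
is small for some $\nu_0>0$. That paper also proves modified scattering and constructs solutions from smooth final data. It builds on the analysis of the Maxwell--Dirac system by Herr, Ifrim and Spitz \cite{HIS}; see also \cite{CL,IP}. To our knowledge, it is the only previous result on the global Cauchy problem for \eqref{dkg} with generic data.

\subsection{Main results}

Write $\Hd^a=\dot H^a\times\dot H^{a-1}$ and $\phi[t]=(\phi,\partial_t\phi)(t)$. For $\phi_0\in L^6$, set
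\[
\|(\psi_0,\phi_0,\phi_1)\|_{X^s}=\|\jap{x}^s\psi_0\|_{H^s}+\|\jap{x}^s(\nabla\phi_0,\phi_1)\|_{H^{s-1/2}} .
\]
These spaces decrease with $s$, so the restriction $s<1$ below excludes no data.

\begin{thm}\label{thm:gwp}
Let $\frac12<s<1$ and $M\ge1$. There is $\epsilon=\epsilon(s,M)>0$ such that, if
\begin{equation}\label{eq:hyp}
\|(\psi_0,\phi_0,\phi_1)\|_{X^s}\le M,\qquad \|\psi_0+e^{i\vartheta}\gamma^2\psi_0^*\|_{L^2}\le\epsilon\quad\text{for some }\vartheta\in\R,
\end{equation}
then \eqref{dkg} has a global solution
\[
(\psi,\phi[\cdot])\in C\big([0,\infty);H^s\times(\Hd^1\cap\Hd^{s+1/2})\big).
\]
It is unique in $C([0,T];H^\sigma\times\Hd^1)$ for every $T$ and every $\sigma>\frac12$. For $c<1$ and $T\ge1$,
\begin{equation}\label{eq:decay}
\frac1T\int_T^{2T}\!\!\int_{|x|\le ct}|\psi|^3\,dx\,dt\lesssim_{c,s,M}T^{-3/2}.
\end{equation}
\end{thm}

In particular, small charge is enough, whatever the size of the wave.

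For the asymptotics, let $\Lambda=(t^2-|x|^2)^{1/2}$ and $y=(t,x)/\Lambda\in\Hy$, where $\Hy$ is the unit hyperboloid, with distance $d$ and volume $dy$. The spaces $V^\pm_y$ and the norm $|\cdot|_H$ are those of \cite{Bo}; they are recalled in Section \ref{sec:not}.

\begin{thm}[Modified scattering]\label{thm:scat}
There is $\delta=\delta(s)>0$ with the following property. For each solution in Theorem \ref{thm:gwp} there are $\rho^\pm_\infty\in L^2(\Hy)$, with $\rho_\infty^\pm(y)\in V_y^\pm$, such that
\begin{equation}\label{eq:phiinf}
\phi_\infty(y)=\int_\Hy\frac{|\rho_\infty^-(y')|_H^2-|\rho_\infty^+(y')|_H^2}{4\pi\sinh d(y,y')}\,dy'
\end{equation}
is bounded and, for $t,T\ge1$ and $c<1$,
\begin{gather}
\|\psi(t)-\as(t)\|_{L^2(\R^3)}\lesssim t^{-\delta},\qquad
\as=\one_{|x|<t}\,\Lambda^{-\frac32}\sum_\pm e^{\pm i(\Lambda-\phi_\infty(y)\log\Lambda)}\rho^\pm_\infty(y),\label{eq:psias}\\
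T^{-3}\int_T^{2T}\!\!\int_{|x|\le ct}|\phi-\Lambda^{-1}\phi_\infty(y)|\,dx\,dt\lesssim_c T^{-\delta}.\label{eq:phias}
\end{gather}
\end{thm}

The kernel in \eqref{eq:phiinf} is that of $(-1-\Delta_\Hy)^{-1}$, so the asymptotic law is the one found in \cite{Bo}. The last theorem shows that this law holds \emph{exactly} for weights $s>\frac12$, however much regularity and smallness one assumes.

\begin{thm}[Optimality of the weight]\label{thm:sharp}
Let $k\ge2$ be an integer.
\begin{enumerate}
\item[(i)] For $0\le s<\frac12$, there are solitary waves $(e^{-i\omega t}\psi_0(x),\phi_0(x))$ with $\psi_0\neq0$ and $\|\jap{x}^s(\psi_0,\nabla\phi_0)\|_{H^k}$ arbitrarily small. They violate \eqref{eq:decay} and \eqref{eq:psias}.
\item[(ii)] There are global solutions with $\phi_0=0$ and $\|\jap{x}^{1/2}(\psi_0,\phi_1)\|_{H^k}$ arbitrarily small, for which no profiles satisfy both \eqref{eq:psias} and \eqref{eq:phias}.
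\end{enumerate}
\end{thm}

\begin{remark}
Theorem \ref{thm:gwp} covers the data of \cite{Bo}. Indeed, we may take $\nu_0<1$. Let $h$ be $\nabla\phi_0$ or $\phi_1$, and let $\zeta_R$ be a cutoff to $\jap{x}\approx R$. Then \eqref{eq:borges} controls $\|\zeta_Rh\|_{\dot H^{-1/2-\nu_0}}+R\|\zeta_Rh\|_{\dot H^{1/2}}$. By interpolation, it controls the $X^s$ norm for $\frac12<s<\frac{1+2\nu_0}{2+2\nu_0}$.
\end{remark}

\begin{remark}
Our data need not be bounded, so integral estimates take the place of the pointwise bounds of \cite{Bo}. We do not claim that the number of derivatives is optimal. We also do not remove the smallness condition in \eqref{eq:hyp}, and we do not treat the final state problem.
\end{remark}

\subsection{Major difficulties and outline of the proof}

The argument in \cite{Bo} propagates $\|\psi\|_{L^6}+\|\phi\|_{L^\infty}\lesssim t^{-1}$. Neither norm is finite for general data in $X^s$. We have only slightly more than half of a Lorentz vector field, so no estimate may lose regularity, even near the light cone.

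\smallskip\noindent
\emph{The control norm.} A real potential does not change the charge. Hence the only terms that matter in the linearized system are those that pass through the wave equation. Since the Kirchhoff kernel is positive, the Cauchy--Schwarz inequality bounds them by the supremum of the wave potential of $|\psi|_H^2$, suitably weighted. This control norm does not involve $\phi$, which is why $\phi$ may be large. It is an average of integrals over spheres, so the trace theorem bounds it by $\frac12+$ derivatives of $|\psi|_H$.

\smallskip\noindent
\emph{Closing the bootstrap.} We apply the linearized estimate to smooth approximations of the solution and to their differences. This propagates a fractional number of vector fields, with slow growth. The control norm does not see the phase of $\psi$, and we show that the rescaled amplitude converges in $L^2$ at a power rate. Interpolation then removes the growth.

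\subsection{Related works}

Hyperboloids were introduced into this subject by Klainerman \cite{Kl}, and foliations that join them to flat slices were used by LeFloch and Ma \cite{LM}. The threshold $\frac12$ appears for the Hartree equation in \cite{HNO}. Our control norm is a spacetime version of the Kato norm in \cite{RS}; for other weighted $L^2$ estimates for waves, see \cite{RV,KS}. The approximation scheme follows Bona and Smith \cite{BS}.

The corrected ansatz in Section \ref{sec:dirac} is a version of those in \cite{HIS,Bo}. An $L^1$ estimate for retarded sources, like the one in Section \ref{sec:scat}, appears in \cite{CL2}. The symmetry used in Section \ref{sec:prelim} is due to Galindo \cite{Ga}, see also \cite{BC}, and the splitting into Majorana components is used in \cite{CH}. Solitary waves are studied in \cite{EGS,CRR}. We construct small ones by bifurcation from the Choquard equation, as Comech and Stuart \cite{CS} did for the Maxwell--Dirac system.

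\subsection*{Organization of the paper}
Section \ref{sec:not} fixes notation and Section \ref{sec:prelim} sets up the bootstrap. Section \ref{sec:wave} contains the wave and energy estimates, and Section \ref{sec:dirac} closes the bootstrap. Theorems \ref{thm:gwp} and \ref{thm:scat} are proved in Section \ref{sec:scat}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. The appendices treat the geometry of the foliation and the trace inequality.

\section{Notation}\label{sec:not}

We write $z=(t,x)$, $r=|x|$, $\partial_\pm=\frac12(\partial_t\pm\partial_r)$ and $D=-i\gamma^\mu\partial_\mu+1$. The metric is $\mathbf g=\operatorname{diag}(-1,1,1,1)$. The Dirac matrices are in the standard representation, so $\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=-2\mathbf g^{\mu\nu}$. A star denotes complex conjugation.

\subsection{Commuting vector fields}
Let $\Omega_{\mu\nu}=x_\nu\partial_\mu-x_\mu\partial_\nu$, $\widehat\Omega_{\mu\nu}=\Omega_{\mu\nu}+\frac12\gamma_\mu\gamma_\nu$ and $\widehat\partial_\mu=\partial_\mu$. If $(\psi,\phi)$ solves \eqref{dkg} and $Y\in\{\partial_\mu,\Omega_{\mu\nu}\}$, then $(\widehat Y\psi,Y\phi)$ solves the linearized system. Translations will carry the weight
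\[
m=1+(r-t)_+,
\]
which does not increase along future causal curves.

\subsection{The foliation and spinorial geometry}
Fix a smooth odd function $F$ with $F'>0$ and $F(\lambda)=\log\lambda$ for $\lambda\ge e$. Set
\[
\tau=\tfrac12\big(F(t+r)+F(t-r)\big),\qquad\eta=\tfrac12\big(F(t+r)-F(t-r)\big),
\]
\[
p=1/F'(t+r)\approx\jap{t+r},\qquad q=1/F'(t-r)\approx\jap{t-r},\qquad A=\sqrt{pq}.
\]
The function $\tau$ is smooth. Its level sets $\Sigma_\tau$ are spacelike graphs with lapse $A$, and $\Sigma_0=\{t=0\}$. For $t\ge0$,
\begin{equation}\label{eq:sizes}
A\approx e^{\max(\tau,\eta)},\qquad q/A\approx e^{-\min(\tau,\eta)} .
\end{equation}
Let $\Dc_{\tau}$ be the closed region between $\Sigma_0$ and $\Sigma_\tau$. Every strip $[0,T]\times\R^3$ lies in some $\Dc_\tau$, and the sets $\Dc_\tau\cap\{r\le t+R\}$ are compact.

We use the orthonormal frame
\[
e_0=A^{-1}(p\partial_++q\partial_-),\qquad e_1=A^{-1}(p\partial_+-q\partial_-),\qquad e_2,e_3\text{ angular},
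\]
in which $e_0$ is normal to $\Sigma_\tau$. The current $J^\mu[\chi]=\langle\chi,\gamma^0\gamma^\mu\chi\rangle$ is future causal, and we put
\[
|\chi|_H^2=-\mathbf g(J[\chi],e_0)=\tfrac qA|P_+\chi|^2+\tfrac pA|P_-\chi|^2,\qquad P_\pm=\tfrac12\big(1\pm r^{-1}x_j\gamma^0\gamma^j\big).
\]
This is the Euclidean norm in the Lorentz frame $(e_a)$. Hence $|\langle\chi,\gamma^0\chi'\rangle|\le|\chi|_H|\chi'|_H$, and Clifford multiplication by each $e_a$ is an isometry.

All norms on $\Sigma_\tau$ refer to the rescaled metric $\hat{\mathbf g}=A^{-2}\mathbf g|_{\Sigma_\tau}$, so that $dz=A^4d\tau\,dV_{\hat{\mathbf g}}$. The \emph{amplitude} of a spinor is
\[
f[\chi]=A^{3/2}|\chi|_H .
\]
The flux of $J[\chi]$ through $\Sigma_\tau$ equals $\|f[\chi]\|^2_{L^2(\Sigma_\tau)}$. The following lemma is proved in Appendix \ref{app:geo}.

\begin{lemma}\label{lem:geo}
Let $\mathcal N[\chi]=|\chi|_H+\sum|\widehat\Omega_{\mu\nu}\chi|_H+m\sum|\partial_\mu\chi|_H$. For $t\ge0$,
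\[
|\nabla_{\hat{\mathbf g}}f[\chi]|\lesssim A^{3/2}\mathcal N[\chi],\qquad|\gamma^\mu\partial_\mu\chi|_H\lesssim e^{-\min(\tau,\eta)}\mathcal N[\chi].
\]
\end{lemma}

In the region $\{t-r\ge e\}$ we have $\tau=\log\Lambda$, $A=\Lambda$ and $e_0=y$. There $\hat{\mathbf g}$ is the metric of $\Hy$, and $\eta$ is the distance from $y$ to $(1,0)$. We use this last meaning of $\eta$, and the norm $|\cdot|_H$ defined by $e_0=y$, for functions on all of $\Hy$. The matrix $\gamma^H=y_\mu\gamma^\mu$ has $H$-orthogonal eigenspaces $V_y^\pm$, with eigenvalues $\pm1$. For $u=u^++u^-$ with $u^\pm\in V_y^\pm$, one has $\langle u,\gamma^0u\rangle=|u^-|_H^2-|u^+|_H^2$.

For $0<a<1$, we measure fractional regularity on $\Sigma_\tau$ or on $\Hy$ by
\[
\|f\|_a=\sup_{\lambda\ge1}\lambda^a\inf_{h\in H^1}\big(\|f-h\|_{L^2}+\lambda^{-1}\|h\|_{H^1}\big).
\]
Lipschitz cutoffs are bounded for this norm, and on $\Hy$ it controls $L^b$ for $2\le b<6/(3-2a)$. The definition gives
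\begin{equation}\label{eq:interp}
\|f\|_a\le\|f\|_{L^2}^{1-a/a'}\|f\|_{a'}^{a/a'},\qquad a<a'.
\end{equation}

\subsection{Charge fluxes}
Let $E(\chi;\Rc)^2$ be the supremum of the flux of $J[\chi]$ through $S\cap\Rc$, over all smooth spacelike graphs $S$. This defines a seminorm $E(\cdot;\Rc)$. If $D\chi=\phi'\chi+G$ with $\phi'$ real, then
\begin{equation}\label{eq:div}
|\partial_\mu J^\mu[\chi]|\le2|G|_H|\chi|_H,\qquad\partial_\mu J^\mu[m\chi]\le2m^2|G|_H|\chi|_H .
\end{equation}
We integrate these inequalities over parts of the sets $\{\tau\le c\}$ and $\{\tau\pm\eta\le c\}$. These sets contain their causal pasts, so their boundary fluxes have a favorable sign.

Inside the light cone, a spacelike hypersurface is a graph $\log\Lambda=\tau_*(y)$ with $|\nabla\tau_*|\le1$. Therefore
\begin{equation}\label{eq:graph}
E(\Lambda^{-3/2}u;\Rc)^2\le2\int_\Hy\sup_{\Lambda:\,\Lambda y\in\Rc}|u(\Lambda y)|_H^2\,dy,\qquad\Rc\subset\{r<t\}.
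\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to small charge}
The map $\mathcal C\psi=e^{i\vartheta}\gamma^2\psi^*$ is an antilinear isometric involution which anticommutes with each $\gamma^\mu$. Thus it commutes with $D-\phi$, and $\langle\mathcal C\chi,\gamma^0\mathcal C\chi'\rangle=-\langle\chi,\gamma^0\chi'\rangle^*$. With $\psi_a=\frac12(\psi-\mathcal C\psi)$ and $\psi_b=\frac12(\psi+\mathcal C\psi)$, this gives
\begin{equation}\label{eq:maj}
\langle\psi,\gamma^0\psi\rangle=2\Re\langle\psi_a,\gamma^0\psi_b\rangle .
\end{equation}
Hence $(\psi,\phi)\mapsto(\lambda^{-1}\psi_a+\lambda\psi_b,\phi)$ is a symmetry of \eqref{dkg} for each $\lambda>0$. It preserves \eqref{eq:decay}--\eqref{eq:phias}, with the same $\phi_\infty$. Indeed, $\mathcal C$ preserves $|\cdot|_H$, exchanges $V_y^\pm$ and conjugates phases, while $\Lambda^3\langle\as,\gamma^0\as\rangle$ is the numerator in \eqref{eq:phiinf}.

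Assume \eqref{eq:hyp} and fix $s'\in(\frac12,s)$. By interpolation, $\|\jap{x}^{s'}\psi_{0,b}\|_{H^{s'}}\lesssim\epsilon^{1-s'/s}M^{s'/s}$. Choose first $\lambda$ large and then $\epsilon$ small. The transformed data then have $X^{s'}$ norm $O(M)$ and charge as small as we please. The regularity lost in passing to $s'$ is recovered in Lemma \ref{lem:flat}. It therefore suffices to work under the following convention.

\begin{convention}
In the rest of Sections \ref{sec:prelim}--\ref{sec:scat}, the data have $X^s$ norm at most $M$, and $\|\psi_0\|_{L^2}\le\epsilon\le1$. We fix
\[
\tfrac12<\sigma<s_1<s,\qquad\theta=1-\frac{\sigma}{s_1},\qquad L=\frac s{s-1/2},\qquad\kappa=\min\Big(\kappa_0,\frac1{10L}\Big),\qquad\nu=\frac{\theta\kappa}{1000},
\]
where $\kappa_0$ is the absolute constant from Lemma \ref{lem:step}. Implicit constants may depend on $s$ and $M$. They do not depend on $\epsilon$ or on the indices $j,k,n$.
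\end{convention}

\subsection{Approximation of the data}
Let $\B=\B_1=\dot B^{1/2}_{2,1}\times\dot B^{-1/2}_{2,1}$ and $\B'=\dot B^{1/2}_{2,\infty}\times\dot B^{-1/2}_{2,\infty}$. Let $\|g\|_{\B_m}$ be the infimum of $\sum_RR\|g_R\|_\B$ over all decompositions $g=\sum_Rg_R$, where $R\ge1$ is dyadic and $g_R$ is supported in $|x|\le4R$.

\begin{lemma}\label{lem:approx}
There are smooth data, supported in $|x|\le2^{Lj+2}$, whose local solutions $(\psi_j,\phi_j)$, $j\ge0$, satisfy $\|\psi_j(0)\|_{L^2}\lesssim\epsilon$, $\|\phi_j[0]\|_\B\lesssim1$, and
\begin{gather*}
\|\psi_j(0)-\psi_0\|_{L^2}+\|\phi_j[0]-(\phi_0,\phi_1)\|_\B\lesssim2^{-js_1},\\
\|\widehat\Omega\psi_j(0)\|_{L^2}+\|m\partial\psi_j(0)\|_{L^2}+\|(\Omega\phi_j)[0]\|_\B+\|(\partial\phi_j)[0]\|_{\B_m}\lesssim2^{j(1-s_1)} .
\end{gather*}
\end{lemma}

\begin{proof}
Let $g=(\phi_0,\phi_1)$, and let $1=\sum_{R\ge1}\zeta_R$ be a standard dyadic partition in $x$. Hardy's inequality $\||x|^{s-1}\phi_0\|_{L^2}\lesssim\||x|^s\nabla\phi_0\|_{L^2}$ gives
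\[
\|\zeta_R\psi_0\|_{H^s}+\|\zeta_Rg\|_{\Hd^1\cap\Hd^{s+1/2}}\lesssim R^{-s}.
\]
Using Bernstein's inequality below frequency $1/R$, we also get $\|\zeta_Rg\|_\B\lesssim R^{1/2-s}$.

Let $S_\mu$ be a smooth mollifier supported in $|x|\le1/(10\mu)$. Define
\[
\psi_j(0)=\sum_{R\le2^j}S_{2^j/R}\,\zeta_R\psi_0,\qquad\phi_j[0]=\sum_{R\le2^{Lj}}S_{2^j/R}\,\zeta_Rg .
\]
The terms of the first sum have boundedly overlapping supports, which gives $\|\psi_j(0)\|_{L^2}\lesssim\epsilon$. We also have $\|\psi_j(0)\|_{H^s}+\|\phi_j[0]\|_\B\lesssim1$. With $\mu=2^j/R$, summation over dyadic frequencies shows that each term satisfies
\begin{align*}
\|(1-S_\mu)\zeta_R\psi_0\|_{L^2}+\mu^{-1}\|S_\mu\zeta_R\psi_0\|_{H^1}&\lesssim(\mu R)^{-s}=2^{-js},\\
\|(1-S_\mu)\zeta_Rg\|_\B+\mu^{-1}\|\nabla S_\mu\zeta_Rg\|_\B&\lesssim2^{-js}.
\end{align*}
There are $O(j+1)$ terms, and the omitted tails are $O(2^{-js})$. This proves the difference bound, together with
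\begin{equation}\label{eq:dataH1}
\|\jap{x}\psi_j(0)\|_{H^1}+\sum_{R\le2^{Lj}}R\|\nabla S_\mu\zeta_Rg\|_\B\lesssim(j+1)2^{j(1-s)} .
\end{equation}

By the Dirac equation and H\"older's inequality, the commuted spinor data are bounded by $(1+\|\phi_j(0)\|_{L^3})\|\jap{x}\psi_j(0)\|_{H^1}$. The data $(Y\phi_j)[0]$ have a linear and a quadratic part. The linear part is controlled by \eqref{eq:dataH1} and $\|\phi_j[0]\|_\B$. Here we use that multiplication by $x_i$, cut off smoothly to $|x|\lesssim R$, has norm $O(R)$ on $\dot B^{\pm1/2}_{2,1}$, by scaling. The quadratic part is $(0,Y^0\langle\psi_j,\gamma^0\psi_j\rangle)$, where $Y^0$ is the coefficient of $\partial_t$ in $Y$. Since $L^1\cap L^2\subset\dot B^{-1/2}_{2,1}$, it contributes at most a multiple of
\[
(j+1)\|\jap{x}\psi_j(0)\|_{L^2\cap L^6}\|\psi_j(0)\|_{L^2\cap L^3}\lesssim2^{j(1-s_1)}.\qedhere
\]
\end{proof}

\subsection{Bootstrap setup}
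Let $K=\frac1{2\pi}\delta(t^2-|x|^2)$, so that $K_{\rm ret}=\one_{t>0}K$ is the forward fundamental solution of $\square$. For functions $W\ge0$ and $\varphi$ on $\R^{1+3}$, define
\[
[W]=\|K*W\|_{L^\infty},\qquad\|\varphi\|_*=\sup_{[W]\le1}\|W^{1/2}\varphi\|_{L^2}.
\]
Our control norm is the seminorm
\[
Z(\chi;\bar\tau)=\sup_{k\ge0}\big[A|\chi|_H^2\,\one_{\{k\le\tau\le\min(k+1,\bar\tau)\}}\big]^{1/2},
\]
where $k$ runs over the integers. Sections \ref{sec:wave} and \ref{sec:dirac} prove the following statement.

\begin{prop}\label{prop:boot}
If $\epsilon$ is small enough, then every $(\psi_n,\phi_n)$ is global, and $Z(\psi_n;\infty)\le\nu/4$.
\end{prop}

We argue by induction on $n$. Thus we assume that the solutions with index $j\le n$ are smooth on $\Dc_{\bar\tau}$, and that
\begin{equation}\label{eq:boot}
Z(\psi_j;\bar\tau)\le\nu/4,\qquad j\le n .
\end{equation}
We shall improve this bound for $j=n$. We write $f_j=f[\psi_j]$.

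\section{Bounds on $\phi$ and energy estimates}\label{sec:wave}

\begin{lemma}[Weighted wave estimates]\label{lem:kato}
Let $W\ge0$, $h\in L^2(\R^{1+3})$ and $\ms\in\{1,m\}$.
\begin{enumerate}
\item[(a)] $\|K*(W^{1/2}|h|)\|_*\le[W]^{1/2}\|h\|_{L^2}$.
\item[(b)] If $\square\varphi=0$, then $\|\ms\varphi\one_{t\ge0}\|_*\lesssim\|\varphi[0]\|_{\B_\ms}$.
\item[(c)] If $\square\varphi=W^{1/2}h$ and $\varphi[0]=0$, then $\sup_t\|\varphi[t]\|_{\B'}\lesssim[W]^{1/2}\|h\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $(K*(W^{1/2}|h|))^2\le[W]\,K*|h|^2$. Integrating against a weight $W'$, and using that $K$ is even, gives (a).

Next let $\beta\in C_c^\infty((0,\infty))$ be real, let $\mu>0$, and set $\mathcal T=W^{1/2}e^{\pm it|\nabla|}|\nabla|^{-1/2}\beta(|\nabla|/\mu)$. The kernel of $\mathcal T\mathcal T^*$ is $W^{1/2}(z)K_\mu(z-z')W^{1/2}(z')$, where $K_\mu$ is the kernel of $e^{\pm it|\nabla|}|\nabla|^{-1}\beta^2(|\nabla|/\mu)$. Choose $k_\mu(t)$ with Fourier transform $\beta^2(\pm\,\cdot/\mu)$. Its $L^1$ norm does not depend on $\mu$. The kernel of $|\nabla|^{-1}\sin t|\nabla|$ is $\operatorname{sgn}(t)K$, so
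\[
K_\mu=\pm2i\,k_\mu*_t(\operatorname{sgn}(t)K),\qquad\||K_\mu|*W\|_{L^\infty}\lesssim[W].
\]
The inequality
\[
2W^{1/2}(z)|h(z)|\,W^{1/2}(z')|h(z')|\le W(z')|h(z)|^2+W(z)|h(z')|^2
\]
now gives $\|\mathcal T\|^2\lesssim[W]$. Summing over dyadic $\mu$ proves (b) for $\ms=1$. The case $\ms=m$ follows, since $m\le5R$ on the support of a wave with data in $|x|\le4R$. The bound for $\mathcal T^*$ is (c).
\end{proof}

The next lemma is where $\sigma>\frac12$ enters. It is proved in Appendix \ref{app:trace}.

\begin{lemma}[Trace inequality]\label{lem:trace}
Let $I\subset[0,\infty)$ be an interval with $|I|\le1$, and let $f$ be Lipschitz with compact support. Then
\[
[A^{-2}f^2\one_{\tau\in I}]\lesssim|I|^{2\sigma-1}\sup_{\tau\in I}\|f(\tau)\|_\sigma^2 .
\]
Likewise, $[|\chi|^2\one_{t\in I}]\lesssim|I|^{2\sigma-1}\|\chi\|^2_{L^\infty(I;H^\sigma)}$ for all $\chi\in L^\infty(I;H^\sigma)$.
\end{lemma}

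In particular,
\begin{equation}\label{eq:Zf}
Z(\psi_n;\bar\tau)\lesssim\sup_{\tau\le\bar\tau}\|f_n(\tau)\|_\sigma .
\end{equation}
The lemma also shows that $Z(\psi_n;\bar\tau)$ is continuous in $\bar\tau$ and vanishes at $\bar\tau=0$.

\begin{prop}[Linearized estimate]\label{prop:lin}
Let $\chi,\psi',\psi''$ be smooth spinors and $\varphi,\phi'$ smooth real functions on $\Dc_{\bar\tau}$, vanishing for large $r-t$. Suppose that
\[
D\chi=\phi'\chi+\varphi\psi',\qquad\square\varphi=2\Re\langle\chi,\gamma^0\psi''\rangle,\qquad Z(\psi';\bar\tau),\ Z(\psi'';\bar\tau)\le\nu/4 .
\]
Then, for $\ms\in\{1,m\}$ and $\tau\le\bar\tau$,
\[
E(\ms\chi;\Dc_\tau)+\|\ms\varphi\one_{\Dc_\tau}\|_*\lesssim e^{\nu\tau}\big(\|\ms\chi(0)\|_{L^2}+\|\varphi[0]\|_{\B_\ms}\big).
\]
For $\ms=1$, the same bound holds for $\|\varphi[t]\|_{\B'}$ whenever $[0,t]\times\R^3\subset\Dc_\tau$.
\end{prop}

\begin{proof}
Let $\mathsf E_k$ and $\mathsf F_k$ be the two terms on the left at $\tau=\min(k+1,\bar\tau)$. The $\mathsf E_k$ are finite, by compactness. On the slab $\{i\le\tau\le i+1\}\cap\Dc_{\bar\tau}$, the function $A^{-1/2}\ms|\chi|_H$ has $L^2$ norm at most $\mathsf E_i$. On the same slab, $\|\ms\varphi A^{1/2}|\psi'|_H\|_{L^2}\le\frac\nu4\mathsf F_i$. Thus \eqref{eq:div} gives $\mathsf E_k^2\le\|\ms\chi(0)\|^2_{L^2}+\frac\nu2\sum_{i\le k}\mathsf F_i\mathsf E_i$. Since $\mathsf E_i\le\mathsf E_k$,
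\[
\mathsf E_k\le\|\ms\chi(0)\|_{L^2}+\frac\nu2\sum_{i\le k}\mathsf F_i .
\]

Let $\varphi^0$ be the free wave with data $\varphi[0]$. Since $\ms(z)\le\ms(z')$ when $z'$ lies in the past of $z$, we have
\[
\ms|\varphi-\varphi^0|\le2K_{\rm ret}*(\one_{t\ge0}\,\ms|\chi|_H|\psi''|_H).
\]
Apply Lemma \ref{lem:kato}(a) on each slab with $W=A|\psi''|_H^2$, and Lemma \ref{lem:kato}(b) to $\varphi^0$. This yields
\[
\mathsf F_k\le C\|\varphi[0]\|_{\B_\ms}+\frac\nu2\sum_{i\le k}\mathsf E_i .
\]
Adding the two inequalities and inducting on $k$, we bound $\mathsf E_k+\mathsf F_k$ by the data times $C(1-\nu/2)^{-k-1}\lesssim e^{\nu k}$. The last claim follows by summing Lemma \ref{lem:kato}(c) over the slabs.
\end{proof}

\begin{coro}\label{cor:energy}
Assume \eqref{eq:boot}. For $j\le n$ and $\tau\le\bar\tau$,
\begin{gather}
E(\psi_n-\psi_j;\Dc_\tau)+\|(\phi_n-\phi_j)\one_{\Dc_\tau}\|_*\lesssim2^{-js_1}e^{\nu\tau},\label{eq:diff}\\
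\|A^{3/2}\mathcal N[\psi_j]\|_{L^2(\Sigma_\tau)}+\|\Omega^{\le1}\phi_j\,\one_{\Dc_\tau}\|_*\lesssim2^{j(1-s_1)}e^{\nu\tau},\label{eq:H1}\\
\|f_n(\tau)\|_{L^2}\lesssim\epsilon,\qquad\|f_n(\tau)\|_{s_1}\lesssim e^{\nu\tau}.\label{eq:frac}
\end{gather}
\end{coro}

\begin{proof}
Use Lemma \ref{lem:approx} and Proposition \ref{prop:lin}. For the difference, take $(\phi',\psi',\psi'')=(\phi_j,\psi_n,\frac12(\psi_n+\psi_j))$. For $(\widehat Y\psi_j,Y\phi_j)$, take $(\phi_j,\psi_j,\psi_j)$. For $(\psi_j,\phi_j)$ itself, take $(\phi_j,0,\frac12\psi_j)$.

The first bound in \eqref{eq:frac} is conservation of charge. For the second, choose $h=f_{\min(j,n)}$ in the definition of $\|\cdot\|_{s_1}$ when $\lambda\approx2^j$, and use \eqref{eq:diff}, \eqref{eq:H1} and Lemma \ref{lem:geo}.
\end{proof}

\section{Analysis of the Dirac amplitude}\label{sec:dirac}

Throughout this section we assume \eqref{eq:boot}, and all regions are intersected with $\Dc_{\bar\tau}$. The aim is to remove the growth in \eqref{eq:frac} at the lower regularity $\sigma$.

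\subsection{The charge near and outside the light cone}

\begin{lemma}\label{lem:tail}
For $0\le\eta_0\le\tau$, we have $\|f_n(\tau)\|_{L^2(\eta\ge\eta_0)}\lesssim e^{-\eta_0/2+\nu\tau}$.
\end{lemma}

\begin{proof}
We may assume $\eta_0\ge2$. Let $j=\min(n,\lfloor\eta_0/\log2\rfloor)$ and $\tau'\in[\tau-1,\tau]$. The mass term gives $\psi_j=\phi_j\psi_j+i\gamma^\mu\partial_\mu\psi_j$. By Lemma \ref{lem:geo} and \eqref{eq:sizes},
\[
f_j\lesssim e^{-\eta_0}\big(A|\phi_j|f_j+A^{3/2}\mathcal N[\psi_j]\big)\qquad\text{on }\Sigma_{\tau'}\cap\{\eta\ge\eta_0-1\}.
\]
Moreover, \eqref{eq:boot} gives
\[
\int_{\tau-1}^\tau\|A\phi_jf_j\|_{L^2(\Sigma_{\tau'})}^2\,d\tau'=\int_{\Dc_\tau\setminus\Dc_{\tau-1}}\phi_j^2A|\psi_j|_H^2\,dz\lesssim\|\phi_j\one_{\Dc_\tau}\|_*^2 .
\]
By \eqref{eq:H1}, there is therefore some $\tau'$ with $\|f_j(\tau')\|_{L^2(\eta\ge\eta_0-1)}\lesssim e^{-s_1\eta_0+\nu\tau}$. The charge in a region $\{\tau-\eta\le c\}$ does not increase, so the same bound holds for $\|f_j(\tau)\|_{L^2(\eta\ge\eta_0)}$. If $j<n$, we conclude with \eqref{eq:diff}.
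\end{proof}

\subsection{The asymptotic equation}
In $\{t-r\ge e\}$, write $u=\Lambda^{3/2}\psi$ and $w=\Lambda\phi$ as functions of $(\tau,y)$. Then $\Lambda^{3/2}(D-\phi)\psi=\mathcal P_wu$, where
\[
\mathcal P_w=i\gamma^H\partial_\Lambda+1-\Lambda^{-1}(w+i\mathsf D).
\]
Here $\mathsf D$ acts on functions of $y$ by $\mathsf D=\Lambda\gamma^\mu\partial_\mu+\frac32\gamma^H$. Since $\Lambda\gamma^\mu(\partial_\mu\gamma^H)=-3$ and $y^\mu\partial_\mu y=0$, the operator $\mathsf D$ anticommutes with $\gamma^H$. It therefore exchanges $V^+$ and $V^-$.

Given a real function $\tilde w$ and sections $a^\pm(y)\in V_y^\pm$, set
\begin{equation}\label{eq:ansatz}
U=\sum_\pm e^{\pm i(\Lambda-e^k)}\Big(b^\pm+\frac i{2\Lambda}\mathsf Db^\pm\Big),\qquad b^\pm=e^{\mp i\int_k^\tau\tilde w\,d\tau'}a^\pm .
\end{equation}
The matrix $1\mp\gamma^H$ equals $0$ on $V^\pm$ and $2$ on $V^\mp$, and $i\gamma^H\partial_\tau b^\pm=\tilde wb^\pm$. So the terms of order $1$ and $\Lambda^{-1}$ cancel, leaving
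\begin{equation}\label{eq:resid}
\mathcal P_{\tilde w}U=\frac i{2\Lambda^2}\sum_\pm e^{\pm i(\Lambda-e^k)}\big(i\gamma^H(\partial_\tau-1)-\tilde w-i\mathsf D\big)\mathsf Db^\pm .
\end{equation}

\begin{lemma}\label{lem:step}
There is an absolute constant $\kappa_0\in(0,\frac12)$ such that the following holds for $\kappa\le\kappa_0$. Let $k\ge8$, $j\le\min(n,\kappa k)$ and $\Rc_k=\{k\le\tau\le k+1,\ \eta\le\kappa k\}$. Then
\[
E(\psi_j-\Psi_{j,k};\Rc_k)\lesssim e^{-\kappa k},\qquad\Psi_{j,k}=\Lambda^{-3/2}\sum_\pm e^{\pm i(\Lambda-e^k-\int_k^\tau w_j\,d\tau')}u_j^\pm(k,y).
\]
\end{lemma}

\begin{proof}
Let $N=e^{\kappa k}$, and let $B'\subset B$ be the balls $\{\eta\le\kappa k+1\}$ and $\{\eta\le\kappa k+3\}$ in $\Hy$. All exponents $C,C_i$ in this proof are absolute. We use the coordinates $(y^1,y^2,y^3)$, in which $\Omega_{0i}=y^0\partial_{y^i}$. On $B$, the metric and the norm $|\cdot|_H$ are comparable to the Euclidean ones up to factors $N^C$. The coefficients of $\gamma^H$ and $\mathsf D$ are $O(N^C)$ in $C^2$.

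The spacetime region $[k,k+1]\times B$ has diameter $O(Ne^k)$, so $[\Lambda^{-2}\one_{[k,k+1]\times B}]\lesssim N^2$. Also $w^2d\tau\,dy=\phi^2\Lambda^{-2}dz$. Hence \eqref{eq:H1} gives
\[
\|u_j(k)\|_{H^1(B)}+\|w_j\|_{L^2([k,k+1];H^1(B))}\lesssim N^C .
\]

Let $a^\pm$ be the components of the mollification of $u_j(k)$ at scale $N^{-C_1}$. Let $\tilde w$ be the mollification of $w_j$ in $y$ at scale $N^{-C_2}$. Choose first $C_1$ and then $C_2$ so large that, on $B'$,
\begin{equation}\label{eq:moll}
\|a^\pm-u^\pm_j(k)\|_{L^2}+\big(1+\|a^\pm\|_{L^\infty}\big)\|\tilde w-w_j\|_{L^2_{\tau,y}}\lesssim N^{-1}.
\end{equation}
The norms $\|a^\pm\|_{C^2}$ and $\|\tilde w\|_{L^2_\tau C^2}$ are bounded by powers of $N$. Thus, for some $C_3$, the function \eqref{eq:ansatz} satisfies
\[
\|\Lambda^{-1}\mathsf Db^\pm\|_{L^\infty_{\tau,y}}+\|\Lambda^{-1}\mathsf Db^\pm\|_{L^2_yL^\infty_\tau}+\int\|\mathcal P_{\tilde w}U\|_{L^2(B')}\,d\Lambda\lesssim N^{C_3}e^{-k},
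\]
by \eqref{eq:resid}. The right side is at most $N^{-1}$ if $\kappa\le\kappa_0:=1/(C_3+3)$.

Now $\mathcal P_{w_j}(u_j-U)=\Lambda^{-1}(w_j-\tilde w)U-\mathcal P_{\tilde w}U$. Integrate \eqref{eq:div} over the part of the slab where $\tau+\eta\le k+1+\kappa k$, which contains $\Rc_k$ and lies over $B'$. We get
\[
E(\psi_j-\Lambda^{-3/2}U;\Rc_k)\lesssim\|(u_j-U)(k)\|_{L^2(B')}+\int\|\mathcal P_{w_j}(u_j-U)\|_{L^2(B')}\,d\Lambda\lesssim N^{-1}.
\]
Finally, $|U-\Lambda^{3/2}\Psi_{j,k}|_H$ is at most
\[
\sum_\pm\Big(|a^\pm-u_j^\pm(k)|_H+|a^\pm|_H\int_k^{k+1}|\tilde w-w_j|\,d\tau+\Lambda^{-1}|\mathsf Db^\pm|_H\Big).
\]
The lemma follows from \eqref{eq:graph} and \eqref{eq:moll}.
\end{proof}

\subsection{Closing the bootstrap}

\begin{proof}[Proof of Proposition \ref{prop:boot}]
Let $k$ be large, depending only on $s$, and let $\tau\in[k,k+1]$. Apply Lemma \ref{lem:step} with $j=\min(n,\lfloor\kappa k\rfloor)$, and use \eqref{eq:diff} and Lemma \ref{lem:tail}. Since $\frac12\log2>\frac13$, we obtain
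\begin{equation}\label{eq:amp}
\big\||u_n^\pm(\tau)|_H-|u_n^\pm(k)|_H\big\|_{L^2(\eta\le\kappa k)}+\|f_n(\tau)\|_{L^2(\eta\ge\kappa k-1)}\lesssim e^{-\kappa k/4}.
\end{equation}
Let $\beta_k(\eta)$ be a uniformly Lipschitz cutoff, equal to $1$ for $\eta\le\kappa k-1$ and to $0$ for $\eta\ge\kappa k$. Consider
\[
(1-\beta_k)f_n(\tau),\qquad\beta_k\big(f_n(\tau)-f_n(k)\big),\qquad(\beta_{k+1}-\beta_k)f_n(k+1).
\]
We regard the last two as functions on $\Hy$. On their supports the slices are isometric to $\Hy$, so by a further cutoff the norms $\|\cdot\|_a$ on $\Hy$ and on $\Sigma_\tau$ are equivalent.

All three functions are $O(e^{-\kappa k/4})$ in $L^2$ by \eqref{eq:amp}, and $O(e^{\nu k})$ in $\|\cdot\|_{s_1}$ by \eqref{eq:frac}. By \eqref{eq:interp}, they are $O(e^{-\theta\kappa k/8})$ in $\|\cdot\|_\sigma$. We sum these bounds over $k\ge k_0$, and apply \eqref{eq:interp} directly to \eqref{eq:frac} for $\tau\le k_0$. For every large $k_0$, this gives
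\begin{equation}\label{eq:unif}
\sup_{\tau\le\bar\tau}\|f_n(\tau)\|_\sigma\lesssim\epsilon^\theta e^{\nu k_0}+e^{-\theta\kappa k_0/8}.
\end{equation}
Choose $k_0$ large and then $\epsilon$ small, independently of $n$ and $\bar\tau$. Then \eqref{eq:Zf} gives $Z(\psi_n;\bar\tau)\le\nu/8$. By continuity, \eqref{eq:boot} holds as long as the solution is smooth.

It remains to exclude breakdown at a finite value of $\tau$. The solution is then supported in a compact set, and $\partial^{\le1}\psi_n$ is bounded in $L^2(\Sigma_\tau)$ by \eqref{eq:H1}. Let $X(\tau)-1$ and $Y(\tau)-1$ be the suprema over $\tau'\le\tau$ of the $L^2(\Sigma_{\tau'})$ norms of $\partial^{\le2}\psi_n$ and $\partial^{\le2}\phi_n$. The Gagliardo--Nirenberg inequality gives $\|\psi_n\|_{L^\infty}+\|\partial\psi_n\|_{L^3}\lesssim X^{1/2}$. The term $\phi_n\partial^2\psi_n$ does not contribute to the flux, by \eqref{eq:div}. So the usual energy inequalities give, with constants depending on the compact set,
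\[
Y\lesssim1+\int_0^\tau(Y+X^{1/2})\,d\tau',\qquad X\lesssim1+X^{1/2}\int_0^\tau Y\,d\tau' .
\]
By Gr\"onwall's inequality, $X$ and $Y$ stay bounded. Hence $\psi_n$ and $\phi_n$ are bounded, and the solution of this semilinear hyperbolic system continues.
\end{proof}

\section{Global existence and modified scattering}\label{sec:scat}

\subsection{Proof of Theorem \ref{thm:gwp}}

\begin{lemma}\label{lem:flat}
Two solutions in $C([0,T];H^\sigma\times\Hd^1)$ satisfy
\[
\sup_{t\le T}\big(\|(\psi-\psi')(t)\|_{L^2}+\|(\phi-\phi')[t]\|_{\B'}\big)\le C\big(\|(\psi-\psi')(0)\|_{L^2}+\|(\phi-\phi')[0]\|_\B\big),
\]
where $C$ depends on $T$ and on the $L^\infty H^\sigma$ norms of the spinors. If such a solution has data in $H^a\times\Hd^{a+1/2}$ for some $0<a<1$, then it is continuous with values in that space.
\end{lemma}

\begin{proof}
Repeat the proof of Proposition \ref{prop:lin} with $\tau=t$, $A=\ms=1$, and flat slices only. Take the slabs so short that the second part of Lemma \ref{lem:trace} bounds the control norms by $\nu/4$. The charge identity is valid, since $\phi,\phi'\in C_tL^6$ and $\psi,\psi'\in C_tL^3$.

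For the second claim, let $(\psi',\phi')$ be the translate of the solution by $h\in\R^3$. Integrate the square of the estimate against $|h|^{-3-2a}dh$. The result is the finite-difference characterization of $\dot H^a\times\Hd^{a+1/2}$, which holds with either $\B$ or $\B'$. Continuity in time follows by dominated convergence.
\end{proof}

On each strip $[0,T]\times\R^3$, Propositions \ref{prop:boot} and \ref{prop:lin} show that $(\psi_{j+1}-\psi_j,(\phi_{j+1}-\phi_j)[t])$ is $O_T(2^{-js_1})$ in $L^2\times\B'$. Its spatial gradient is $O_T(2^{j(1-s_1)})$ in the same space. By interpolation, the sequence converges in $C([0,T];H^\sigma\times\Hd^1)$ to a solution with the given data. Lemma \ref{lem:flat} gives uniqueness and the stated regularity. Finally, \eqref{eq:unif} bounds $f_n(\tau)$ in $L^3(\eta\le C)$ uniformly in $n$ and $\tau$. This gives \eqref{eq:decay} in the limit. \qed

\subsection{The wave profile}
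Let $j_k=\lfloor\kappa k\rfloor$, where $k$ is large. By \eqref{eq:amp} and \eqref{eq:diff}, there are $h^\pm\in L^2(\Hy)$ such that
\begin{equation}\label{eq:hlim}
\big\|\one_{\eta\le\kappa k}|u_n^\pm(\tau)|_H-h^\pm\big\|_{L^2(\Hy)}\lesssim e^{-\kappa k/4},\qquad n\ge j_k,\quad k\le\tau\le k+1 .
\end{equation}
By \eqref{eq:unif} and Fatou's lemma, $h^\pm$ also lie in $L^{b}$ for some $b>3$. Set $b_\infty=(h^-)^2-(h^+)^2$, and define $\phi_\infty$ by \eqref{eq:phiinf} with numerator $b_\infty$. It is bounded, since $b_\infty\in L^1\cap L^{b/2}$.

For two points in the cone we have
\[
(t-t')^2-|x-x'|^2=2\Lambda\Lambda'\big(\cosh\log(\Lambda/\Lambda')-\cosh d(y,y')\big).
\]
Integrating first in $\Lambda'$, we deduce that
\begin{equation}\label{eq:model}
\Lambda^{-1}\phi_\infty=K_{\rm ret}*(\one_{r<t}\Lambda^{-3}b_\infty)\qquad\text{in }\{r<t\}.
\end{equation}

\begin{lemma}\label{lem:w}
Let $\kappa'=\kappa/30$ and $\Rc_k'=\{k\le\tau\le k+1,\ \eta\le\kappa'k\}$. Then
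\[
\int_{\Rc_k'}|w_{j_k}-\phi_\infty|\,d\tau\,dy\lesssim e^{-\kappa k/10}.
\]
\end{lemma}

\begin{proof}
Put $j=j_k$ and $T=e^{k+1+\kappa'k}$. On $\Rc_k'$ we have $t-r\ge e^{0.9k}$ and $t+r\le T$. The data of $(\psi_j,\phi_j)$ are supported in $|x|\le e^{0.1k}$. By Huygens' principle, the free part of $\phi_j$ vanishes on $\Rc'_k$. There, by \eqref{eq:model},
\[
\phi_j-\Lambda^{-1}\phi_\infty=K_{\rm ret}*G,\qquad G=\one_{t\ge0}\langle\psi_j,\gamma^0\psi_j\rangle-\one_{r<t}\Lambda^{-3}b_\infty .
\]
Only source points in $\mathcal S=\Dc_{k+1}\cap\{e^{0.9k}\le t+r\le T\}$ contribute. Let $\mathcal I$ be the part of $\mathcal S\cap\{r<t\}$ where $d(y,(1,0))\le\kappa k/2$.

On $\mathcal I$ we have $\log\Lambda\ge0.85k$ and $\Lambda^{-3}dz=d\Lambda\,dy$. So \eqref{eq:hlim} gives $\int_{\mathcal I}|G|\,dz\lesssim Te^{-\kappa k/5}$. On $\mathcal S\setminus\mathcal I$, the second term of $G$ contributes at most $T\|b_\infty\|_{L^1(\eta\ge\kappa k/2)}\lesssim Te^{-\kappa k/4}$, again by \eqref{eq:hlim}. On the support of $\psi_j$ we have $t-r\ge-e^{0.1k}$. Hence $\tau\ge0.4k$ and $\eta\ge\kappa k/2$ on its intersection with $\mathcal S\setminus\mathcal I$. Since $A\lesssim T$, Lemma \ref{lem:tail} bounds the contribution of the first term by $CTk\,e^{-\kappa k/2+2\nu k}$.

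Thus $\|G\|_{L^1(\mathcal S)}\lesssim Te^{-\kappa k/5}$. The kernel $K_{\rm ret}$ has mass at most $T^2$ on $\{t\le T\}$. As $dz=\Lambda^4d\tau\,dy$, the integral in the lemma is $O(e^{-3k}T^3e^{-\kappa k/5})=O(e^{-\kappa k/10})$.
\end{proof}

Let $n\to\infty$ in \eqref{eq:diff}. On the part of the slab $\{k\le\tau\le k+1\}$ where $|x|\le ct$, the weight $\Lambda^{-2}$ has $[\,\cdot\,]$-norm $O_c(1)$. Hence $w-w_{j_k}$ is $O_c(e^{-\kappa k/4})$ in $L^2(d\tau\,dy)$ there. Together with Lemma \ref{lem:w}, this proves \eqref{eq:phias}.

\subsection{The Dirac profile}
Set
\[
\rho_k^\pm=\one_{\eta\le\kappa'k}\,e^{\mp i(e^k-k\phi_\infty)}u^\pm_{j_k}(k),
\]
and let $\as^k$ be the function in \eqref{eq:psias} with the profiles $\rho^\pm_k$. On $\Rc_k'$,
\[
\Lambda^{3/2}|\Psi_{j_k,k}-\as^k|_H\lesssim\min\Big(1,\int_k^{k+1}|w_{j_k}-\phi_\infty|\,d\tau\Big)f_{j_k}(k,y).
\]
The first factor is $O(e^{-\kappa k/60})$ in $L^6$, by Lemma \ref{lem:w}. The second is bounded in $L^3$, by \eqref{eq:unif}. Thus \eqref{eq:graph}, Lemma \ref{lem:step} and \eqref{eq:diff} give
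\begin{equation}\label{eq:final}
E(\psi_n-\as^k;\Rc_k')\lesssim e^{-\kappa k/100},\qquad n\ge j_k .
\end{equation}
Evaluate this on $\Sigma_{k+1}$ with $n=j_{k+1}$, and use Lemma \ref{lem:tail} for $\eta\ge\kappa'k$. We find $\|\rho_{k+1}^\pm-\rho^\pm_k\|_{L^2}\lesssim e^{-\kappa k/100}$. Hence $\rho_k^\pm\to\rho_\infty^\pm$ at this rate, and $|\rho_\infty^\pm|_H=h^\pm$ by \eqref{eq:hlim}. This proves \eqref{eq:phiinf}. By \eqref{eq:graph}, the bound \eqref{eq:final} also holds with $\as$ in place of $\as^k$.

It remains to pass to a flat slice $\{t=T\}$. Let $\eta_T=\frac{\kappa'}2\log T$. The ball $|x|\le T\tanh\eta_T$ in this slice is covered by the sets $\Rc_k'$ with $k\ge\frac34\log T$. So $\psi_n-\as$ is $O(T^{-\kappa/200})$ in $L^2$ on this ball, for all large $n$.

Outside the ball, \eqref{eq:graph} bounds $\as$ by $C\sum_\pm\|\rho^\pm_\infty\|_{L^2(\eta\ge\eta_T)}\lesssim T^{-\kappa/200}$. The boundary of the ball lies on $\Sigma_{\tau_0}$, where $\tau_0=\log(T/\cosh\eta_T)$. By conservation of the current, the charge of $\psi_n$ outside the ball equals its flux through $\Sigma_{\tau_0}\cap\{\eta\ge\eta_T\}$. Lemma \ref{lem:tail} bounds the square root of this flux by $CT^{-\kappa/120+\nu}$. Letting $n\to\infty$ proves \eqref{eq:psias} with $\delta=\kappa/200$. This completes the proof of Theorem \ref{thm:scat}. \qed

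\section{Optimality of the weight}\label{sec:sharp}

\subsection{Small solitary waves}
We use the following facts from \cite[Theorem 4 and Section 4]{Le}. The equation $-\frac12\Delta Q+\frac12Q=(|x|^{-1}*Q^2)Q$ has a positive, radial, smooth and exponentially decaying solution. The linearized operator
\[
L_+\xi=-\tfrac12\Delta\xi+\tfrac12\xi-(|x|^{-1}*Q^2)\xi-2Q\big(|x|^{-1}*(Q\xi)\big)
\]
has trivial kernel on radial functions in $H^2$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $g$ and $\phi_0$ be real and radial, let $\mathbf e=(1,0)^T$, and let $\boldsymbol\sigma$ denote the Pauli matrices. Set
\[
\psi_0=\big(g\,\mathbf e,\ -i(1+\omega-\phi_0)^{-1}(\boldsymbol\sigma\cdot\nabla g)\,\mathbf e\big).
\]
Take $\omega=1-\lambda^2/2$, $g=\lambda^2G(\lambda x)$ and $\phi_0=\lambda^2\Phi(\lambda x)$, with $\Phi=(-\Delta)^{-1}N$. Since $\nabla g\times\nabla\phi_0=0$, the pair $(e^{-i\omega t}\psi_0,\phi_0)$ solves \eqref{dkg} provided that
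\[
-\nabla\cdot(B^{-1}\nabla G)+(\tfrac12-\Phi)G=0,\qquad N-G^2+\lambda^2B^{-2}|\nabla G|^2=0,
\]
where $B=2-\lambda^2(\frac12+\Phi)$. For $\lambda=0$ a solution is $G=\sqrt{4\pi}\,Q$, $N=G^2$.

Let $\mathcal Y^k$ be the space of real radial $h$ with $\jap{x}^2h\in H^k$. If $N\in\mathcal Y^k\subset L^1$, then $\Phi\in L^\infty$ and $\nabla\Phi\in H^{k+1}$. So the two left sides define a smooth map of $(\lambda,G,N)$, from a neighborhood of this solution in $\R\times\mathcal Y^{k+1}\times\mathcal Y^k$ to $\mathcal Y^{k-1}\times\mathcal Y^k$.

Its derivative in $(G,N)$ at $\lambda=0$ is a compact perturbation of the isomorphism $(\frac12(1-\Delta),\mathrm{Id})$, because $G$ and $\Phi$ vanish at infinity. Eliminating the second unknown leaves $L_+$, so the derivative is injective, and hence invertible. The implicit function theorem gives solutions for small $\lambda$, bounded in $\mathcal Y^{k+1}\times\mathcal Y^k$ and with $G\ne0$.

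By radial symmetry, $|\nabla\Phi|\lesssim\jap{x}^{-2}$, so $\jap{x}^s\nabla\Phi\in L^2$ for $s<\frac12$. The higher derivatives of $\Phi$ are Calder\'on--Zygmund transforms of derivatives of $N$, and $\jap{x}^{2s}$ is an $A_2$ weight. Rescaling, we obtain
\[
\|\jap{x}^s(\psi_0,\nabla\phi_0)\|_{H^k}\lesssim\lambda^{1/2-s}\longrightarrow0 .
\]
The function $|\psi|$ does not depend on time, whereas $\as(t)\to0$ in $L^2_{\rm loc}$. So \eqref{eq:decay} and \eqref{eq:psias} fail.
\end{proof}

\subsection{The endpoint}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $\phi_0=0$. Let $\phi_1$ be $\epsilon$ times a fixed smooth radial function equal to $r^{-2}(\log r)^{-1}$ for $r\ge e$. Then $\|\jap{x}^{1/2}\phi_1\|_{H^k}\lesssim\epsilon$. Let $\phi$ be the free wave with these data. By \eqref{eq:maj}, any solution of $D\psi=\phi\psi$ with Majorana data, meaning $\mathcal C\psi_0=-\psi_0$, gives a global solution of \eqref{dkg}.

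For $t-r\ge e$, the radial representation formula gives
\[
w=\Lambda\phi=\frac\epsilon{2\sinh\eta}\log\frac{\tau+\eta}{\tau-\eta}=\frac{\epsilon\eta}{\tau\sinh\eta}+O(\tau^{-3}),
\]
where the last identity holds with all $y$-derivatives on compact subsets of $\Hy$. In particular, \eqref{eq:phias} would force $\phi_\infty=0$.

Let $\Psi=\Lambda^{-3/2}U$, where $U$ is \eqref{eq:ansatz} with $\tilde w=w$, $a^-=0$, a large initial time, and a smooth section $a^+\ne0$ supported in $1\le\eta\le2$. By \eqref{eq:resid}, $\|(D-\phi)\Psi(t)\|_{L^2}\lesssim t^{-2}(\log t)^C$. Also $\|\Psi(t)\|_{L^2}$ is bounded below. The propagator of $D-\phi$ is unitary, so there is a nonzero solution $\chi$ of $D\chi=\phi\chi$ with $\|\chi(t)-\Psi(t)\|_{L^2}\to0$.

Majorana spinors span $\mathbb C^4$ over $\mathbb C$. We can therefore choose Majorana data $\psi_0\in C_c^\infty$, as small as we like, with $\langle\psi_0,\chi(0)\rangle_{L^2}\ne0$. Then $\langle\psi(t),\Psi(t)\rangle_{L^2}$ has a nonzero limit.

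Suppose that \eqref{eq:psias} held with $\phi_\infty=0$. On the support of $\Psi(t)$ we have $\Lambda=t/\cosh\eta$ and $\log\tau=\log\log t+o(1)$. Hence, for some $F_\pm\in L^1([1,2])$,
\[
\langle\psi(t),\Psi(t)\rangle_{L^2}=\int_1^2e^{i\epsilon\frac\eta{\sinh\eta}\log\log t}\big(F_+(\eta)+e^{-2it/\cosh\eta}F_-(\eta)\big)\,d\eta+o(1).
\]
Neither $\eta/\sinh\eta$ nor $1/\cosh\eta$ has a critical point in $[1,2]$. Approximating $F_\pm$ by smooth functions and integrating by parts, we see that the integral tends to zero. This is a contradiction.
\end{proof}

\appendix

\section{Analysis on the foliation}\label{app:geo}

\begin{lemma}\label{lem:chart}
For $z_0$ with $t_0\ge0$, let $\Theta(\xi)=z_0+A(z_0)\xi^ae_a(z_0)$. There is $c_0>0$, independent of $z_0$, such that $|\nabla_\xi^2(\tau\circ\Theta)|\lesssim1$ for $|\xi|\le c_0$.
\end{lemma}

\begin{proof}
Suppose first that $r_0\le\frac12\jap{t_0}$. If $t_0\ge10$, then $\tau=\log\Lambda$ in the chart, and the claim follows by homogeneity. If $t_0\le10$, it follows by compactness.

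Otherwise, let $p,q,A$ denote the values at $z_0$, so that $q\lesssim p\approx r_0$. Rotate so that $x_0$ points along the $x^1$ axis. Then
\[
t+x^1=t_0+r_0+p(\xi^0+\xi^1),\qquad t-x^1=t_0-r_0+q(\xi^0-\xi^1),\qquad r-x^1=\frac{pq\,|(\xi^2,\xi^3)|^2}{r+x^1}.
\]
For small $\xi$, the function $(r+x^1)/p$ is comparable to $1$ and has bounded derivatives. Hence $(t+r-t_0-r_0)/p$ and $(t-r-t_0+r_0)/q$ vanish at $\xi=0$ and are bounded in $C^2$. The claim follows from $|F^{(l)}(\lambda)|\lesssim\jap{\lambda}^{-l}$ for $l=1,2$.
\end{proof}

The map $\Theta$ is a Poincar\'e transformation composed with a dilation, and $d(\tau\circ\Theta)=d\xi^0$ at the origin. After decreasing $c_0$, the following therefore hold uniformly in these charts. The slices are graphs $\xi^0=h(\xi')$ with $|\nabla h|\le\frac12$. The function $\log A$ and the components of $e_0$ are Lipschitz. The metric $\hat{\mathbf g}$ is comparable to the Euclidean metric in $\xi'$.

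\begin{proof}[Proof of Lemma \ref{lem:geo}]
Let $e_a\chi$ denote the componentwise derivative. By the preceding remarks and Lorentz covariance,
\[
|\nabla_{\hat{\mathbf g}}f[\chi]|\lesssim A^{3/2}\Big(|\chi|_H+\sum_{a\ge1}A|e_a\chi|_H\Big),\qquad|\gamma^\mu\partial_\mu\chi|_H\le\sum_{a\ge0}|e_a\chi|_H .
\]
In view of \eqref{eq:sizes}, it suffices to show that $A|e_a\chi|_H\lesssim\mathcal N[\chi]$ for $a\ge1$, and that $A|e_0\chi|_H\lesssim q\,\mathcal N[\chi]$.

If $r\le\frac12\jap{t}$, then $|\cdot|_H\approx|\cdot|$ and $q\approx A$. For $a\ge1$, the vector $Ae_a$ is a bounded combination of boosts when $t\ge10$, and of translations when $t\le10$. Both claims follow.

If $r\ge\frac12\jap{t}$, then $p\approx r$. A constant matrix has $H$-operator norm $O(\sqrt{p/q})$. So, for $a=2,3$,
\[
A|e_a\chi|_H\lesssim\frac Ar\Big(\sum|\widehat\Omega_{ij}\chi|_H+\sqrt{p/q}\,|\chi|_H\Big)\lesssim\mathcal N[\chi].
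\]
Next, $p-(t+r)=O(1)$ and $q-(t-r)=O(m)$. Thus
\[
Ae_1=r^{-1}x_j\Omega_{0j}+O(1)\partial_++O(m)\partial_- .
\]
The spin correction of $r^{-1}x_j\Omega_{0j}$ is $-\frac12(P_+-P_-)$, which is bounded for $|\cdot|_H$. This handles $a=1$. Finally, $Ae_0=Ae_1+2q\partial_-$.
\end{proof}

\section{The trace inequality}\label{app:trace}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
Fix a vertex $z$ and a slice $\Sigma_\tau$ with $\tau\ne\tau(z)$. Put $\ell=\min(1,|\tau-\tau(z)|)$, and consider the measure $d\mu(z')=A^2K(z-z')\,dV_{\hat{\mathbf g}}(z')$ on $\Sigma_\tau$. Then
\[
K*(A^{-2}f^2\one_{\tau\in I})(z)=\int_I\|f(\tau)\|^2_{L^2(\mu)}\,d\tau .
\]
We claim that
\begin{equation}\label{eq:tr}
\|f\|^2_{L^2(\mu)}\lesssim\min\big(\ell^{-1}\|f\|_{L^2},\|f\|_{H^1}\big)\|f\|_{H^1}.
\end{equation}

The charts of Lemma \ref{lem:chart} give a cover of $\Sigma_\tau$ with bounded overlap and a uniformly Lipschitz partition of unity. So we may assume that $f$ is supported in the inner half of one chart. There the slice is $\xi^0=h(\xi')$, and we extend $h$ to $\R^3$ with Lipschitz constant $\frac12$. Translate $\xi'$ so that $z=\Theta(\xi_0^0,0)$, and let $\ell_0=|\xi_0^0-h(0)|$. By the invariance and homogeneity of $K$,
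\[
d\mu\approx\delta\big((\xi_0^0-h(\xi'))^2-|\xi'|^2\big)\,d\xi' .
\]
Each ray $\xi'=\varrho\omega$, $\omega\in\mathbb S^2$, meets the support of this measure once, at a point $\varrho(\omega)\in[\frac23\ell_0,2\ell_0]$. If the cone meets the support of $f$ and $\ell_0$ is small, then $z$ lies in the chart and $|\tau-\tau(z)|\lesssim\ell_0$. So we may assume $\ell_0\gtrsim\ell$. Integrating along rays gives
\[
\|f\|^2_{L^2(\mu)}\lesssim\int_{\mathbb S^2}\varrho(\omega)\int_{\varrho(\omega)}^\infty|\partial_\varrho(f^2)|\,d\varrho\,d\omega\lesssim\int_{\R^3}\frac{|f||\nabla f|}{\ell_0+|\xi'|}\,d\xi' .
\]
The Cauchy--Schwarz and Hardy inequalities now give \eqref{eq:tr}.

For $i\ge0$, choose $h_i$ with $\|f-h_i\|_{L^2}+2^{-i}\|h_i\|_{H^1}\le2^{1-i\sigma}\|f\|_\sigma$, and set $h_{-1}=0$. Since $f\in H^1$ and $\sigma>\frac12$, the bound \eqref{eq:tr} shows that $h_i\to f$ in $L^2(\mu)$. Applying it to $h_i-h_{i-1}$, we get
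\[
\|f\|_{L^2(\mu)}\lesssim\|f\|_\sigma\sum_{i\ge0}\min\big(2^{i(1-\sigma)},\ell^{-1/2}2^{i(1/2-\sigma)}\big)\lesssim\ell^{\sigma-1}\|f\|_\sigma .
\]
It remains to note that $\int_I\ell^{2\sigma-2}d\tau\lesssim|I|^{2\sigma-1}$. On flat slices the same argument applies with $h$ constant, and Fatou's lemma extends the bound to $L^\infty(I;H^\sigma)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} I. Bejenaru and S. Herr, \emph{On global well-posedness and scattering for the massive Dirac--Klein--Gordon system}, J. Eur. Math. Soc. 19 (2017).
\bibitem{BS} J. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London A 278 (1975).
\bibitem{Bo} V. Borges, \emph{Modified scattering and asymptotic completeness for a massive Dirac--wave system in dimension three}, arXiv:2611.18854.
\bibitem{BC} N. Boussa\"id and A. Comech, \emph{Spectral stability of bi-frequency solitary waves in Soler and Dirac--Klein--Gordon models}, arXiv:1711.05654.
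\bibitem{CDLZ} Y. Cai, S. Dong, K. Li and J. Zhao, \emph{Large data global existence for coupled massive-massless wave-type systems}, arXiv:2406.05762.
\bibitem{CH} T. Candy and S. Herr, \emph{On the Majorana condition for nonlinear Dirac systems}, arXiv:1709.09568.
\bibitem{ChG} J. Chadam and R. Glassey, \emph{On certain global solutions of the Cauchy problem for the (classical) coupled Klein--Gordon--Dirac equations in one and three space dimensions}, Arch. Rational Mech. Anal. 54 (1974).
\bibitem{CL} Y. Cho and K. Lee, \emph{The global dynamics for the Maxwell--Dirac system}, arXiv:2406.18887.
\bibitem{CL2} Y. Cho and K. Lee, \emph{The retarded interaction and non-scattering for 3D Maxwell--Dirac system}, arXiv:2611.17595.
\bibitem{CRR} A. Comech, J. Ricaud and M. Roque, \emph{Numerical study of solitary waves in Dirac--Klein--Gordon system}, arXiv:2512.24954.
\bibitem{CS} A. Comech and D. Stuart, \emph{Small amplitude solitary waves in the Dirac--Maxwell system}, arXiv:1210.7261.
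\bibitem{DFS} P. D'Ancona, D. Foschi and S. Selberg, \emph{Null structure and almost optimal local regularity for the Dirac--Klein--Gordon system}, J. Eur. Math. Soc. 9 (2007).
\bibitem{DLY} S. Dong, K. Li and X. Yuan, \emph{Global solution to the 3D Dirac--Klein--Gordon system with uniform energy bounds}, Calc. Var. PDE 62 (2023).
\bibitem{EGS} M. Esteban, V. Georgiev and E. S\'er\'e, \emph{Stationary solutions of the Maxwell--Dirac and the Klein--Gordon--Dirac equations}, Calc. Var. PDE 4 (1996).
\bibitem{Ga} A. Galindo, \emph{A remarkable invariance of classical Dirac Lagrangians}, Lett. Nuovo Cimento 20 (1977).
\bibitem{HNO} N. Hayashi, P. Naumkin and T. Ozawa, \emph{Scattering theory for the Hartree equation}, SIAM J. Math. Anal. 29 (1998).
\bibitem{HIS} S. Herr, M. Ifrim and M. Spitz, \emph{Modified scattering for the three dimensional Maxwell--Dirac system}, Ann. PDE 12 (2026), article 14.
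\bibitem{IP} A. Ionescu and B. Pausader, \emph{On the global regularity for a wave--Klein--Gordon coupled system}, Acta Math. Sin. 35 (2019).
\bibitem{Kl} S. Klainerman, \emph{Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{KS} Y. Koh and I. Seo, \emph{On weighted $L^2$ estimates for solutions of the wave equation}, arXiv:1312.7415.
\bibitem{LM} P. LeFloch and Y. Ma, \emph{Nonlinear stability of self-gravitating massive fields}, Ann. PDE 10 (2024).
\bibitem{Le} E. Lenzmann, \emph{Uniqueness of ground states for pseudorelativistic Hartree equations}, Anal. PDE 2 (2009); arXiv:0801.3976.
\bibitem{RS} I. Rodnianski and W. Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. 155 (2004).
\bibitem{RV} A. Ruiz and L. Vega, \emph{Local regularity of solutions to wave equations with time-dependent potentials}, Duke Math. J. 76 (1994).
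\end{thebibliography}

\end{document}
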